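\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\zone}{\{0,1\}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\Leak}{\mathsf{L}}
\newcommand{\CAdv}{\mathsf{CAdv}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Qent}{\mathsf{Q}_{\mathrm{cc}}^{*,\rightarrow}}
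\newcommand{\Qcc}{\mathsf{Q}_{\mathrm{cc}}^{\rightarrow}}
\newcommand{\Rcc}{\mathsf{R}_{\mathrm{cc}}^{\rightarrow}}
\newcommand{\Qdt}{\mathsf{Q}_{\mathrm{dt}}^{\rightarrow}}
\newcommand{\Rdt}{\mathsf{R}_{\mathrm{dt}}^{\rightarrow}}

\title{Quantum one-way communication and non-adaptive decision trees for partial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\IP_b$ denote Inner Product on $2b$ bits. Mande, Sanyal and Sherif showed that if $f$ is a \emph{total} function depending on all of its $n$ inputs, then $f\circ\IP_b$ has quantum one-way communication complexity $\Omega(n(b-1))$. We remove the assumption that $f$ is total. Let $\Qdt(f)$ and $\Rdt(f)$ be the quantum and randomized non-adaptive query complexities of a partial Boolean function $f$. The following hold for one-way protocols with arbitrary prior entanglement.
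\begin{itemize}
\item For all $b\ge3$, the complexity of $f\circ\IP_b$ is $\Omega(b\cdot\Qdt(f))$.
\item For $b\ge\max\{3,(1+\delta)\log\Rdt(f)\}$, where $\delta>0$ is any constant, the complexity is $\Theta(b\cdot\Rdt(f))$. Thus quantum messages and entanglement save only a constant factor over classical simulation of a decision tree.
\end{itemize}
Both ranges are optimal. The first bound fails by a nearly quadratic factor for $b=2$, and the second fails for $b\le(1-\delta)\log\Rdt(f)$.

Both bounds follow from a single theorem about non-adaptive quantum algorithms in which each query stays coherent with probability $\eta$ and is observed otherwise. For every $b\ge3$, one-way protocols for $f\circ\IP_b$ and such algorithms for $f$ with $\eta=\Theta(2^{-b})$ simulate each other, with a constant-factor loss in $\eta$ and an $O(b+\log n)$ factor in cost.
\end{abstract}

\section{Introduction}\label{sec:intro}

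Let $f$ be a possibly partial Boolean function on $n$ bits. In the communication problem $f\circ\IP_b$, Alice holds $x_1,\dots,x_n\in\F^b$ and Bob holds $y_1,\dots,y_n\in\F^b$. They must compute $f(z)$, where $z_i=\ip{x_i}{y_i}$ and $z$ is promised to lie in the domain of $f$. If only Alice may speak, they can follow a non-adaptive decision tree for $f$, with Alice sending $x_i$ for every queried index $i$. This costs $b$ bits per query. A one-way lifting theorem asserts that nothing much better is possible.

Mande, Sanyal and Sherif~\cite{MSS22} proved two such theorems for all $b\ge2$. The first says that if $f$ is total and depends on all its inputs, then entanglement-assisted quantum one-way protocols need $\Omega(n(b-1))$ qubits. Its proof shatters a set of columns of the communication matrix and applies Klauck's VC-dimension bound~\cite{Kla00}. The second lifts \emph{deterministic} non-adaptive complexity for all partial functions. For total functions, the deterministic, randomized and quantum non-adaptive complexities agree up to constant factors~\cite{Mon10}. For partial functions they can be very different, so it is not clear in advance which of them should govern quantum protocols.

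Two general quantum lower bounds are known for partial functions composed with a constant-size gadget. Sherstov~\cite{She11} lifted approximate degree, even to interactive protocols. Anshu, Ben-David and Kundu~\cite{ABK21} lifted the classical adversary bound $\CAdv$ to protocols with a bounded number of rounds. Both measures are $O(\Qdt(f))$, and both can be exponentially smaller (Remark~\ref{rem:compare}). With Inner Product gadgets of size $\Theta(\log n)$, randomized decision trees lift to classical protocols~\cite{CFK21}, and Wu, Yang and Yao~\cite{WYY25} treat protocols with a classical phase followed by a quantum phase. Their bound for the quantum phase is again in terms of approximate degree.

We show that the right query measure depends on $b$, and that it moves from quantum to classical as $b$ grows.

\subsection{Lifting with the Inner Product Gadget}

We write $\Rcc$, $\Qcc$ and $\Qent$ for the public-coin randomized, quantum, and entanglement-assisted quantum one-way communication complexities. All measures are for error $1/3$, and $f$ is assumed to be non-constant.

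Consider a non-adaptive quantum algorithm that queries a superposition of sets $S\subseteq[n]$. Suppose that each $i\in S$ independently stays coherent with probability $\eta$, and otherwise \emph{leaks}: the fact that $i\in S$ is measured, and the algorithm is told $i$ and $z_i$. Let $\Leak_\eta(f)$ be the query complexity of $f$ in this model (Definition~\ref{def:leaky}). Then $\Leak_1(f)=\Qdt(f)$ and $\Leak_0(f)=\Rdt(f)$, and $\Leak_\eta(f)$ is monotone in between. The model is a non-adaptive relative of the dephasing oracles studied in~\cite{Ros23,HLS24}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be a partial Boolean function on $n$ bits, and let $b\ge3$ and $0\le k\le b-3$ be integers. Then
\[
\Qent(f\circ\IP_b)=\Omega\big((b-k)\cdot\Leak_{2^{-k}}(f)\big)
\quad\text{and}\quad
\Qcc(f\circ\IP_b)=O\big((b+\log n)\cdot\Leak_{2^{-b-1}}(f)\big).
\]
The implied constants are absolute.
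\end{theorem}

Taking $k=b-3$ places the communication complexity between $\Omega(\Leak_{16\eta}(f))$ and $O((b+\log n)\Leak_\eta(f))$ for $\eta=2^{-b-1}$. Other choices of $k$ give lifting theorems for the standard measures.

\begin{corollary}\label{cor:main}
Let $f$ be a partial Boolean function and let $b\ge3$.
\begin{enumerate}
\item $\Qent(f\circ\IP_b)=\Omega(b\cdot\Qdt(f))$.
\item $\Qent(f\circ\IP_b)=\Omega(\min\{\Rdt(f),2^b\})$.
\item Fix $\delta>0$. If $b\ge(1+\delta)\log\Rdt(f)$, then $\Qent(f\circ\IP_b)$ and $\Rcc(f\circ\IP_b)$ are both $\Theta(b\cdot\Rdt(f))$, with constants depending only on $\delta$.
\end{enumerate}
\end{corollary}

A total function that depends on all its inputs has $\Qdt(f)=\Omega(n)$~\cite{Mon10}. So for $b\ge3$ the first item contains the quantum theorem of~\cite{MSS22}, apart from the value of its constant. The third item determines the complexity up to a constant factor, under a condition on $b$ that does not involve $n$. For classical protocols and $b$ a large multiple of $\log n$, this bound can also be obtained by the block-density method of~\cite{GLM16,GPW20,CFK21}, and we do not claim that case as new.

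The proof of Theorem~\ref{thm:main} has two steps. First we restrict Bob's vectors to random subspaces, and consider the square root of his state as a matrix-valued function of Alice's input. A chain rule shows that its Fourier spectrum is concentrated on characters involving few blocks. Second, we prepare the superposition of these Fourier coefficients, and show that one leaky query to the blocks involved reproduces Bob's view exactly.

Several ingredients have precedents. A random restriction combined with an XOR mask underlies the pattern matrix method~\cite{She11}. Bounding Hellinger-type distances by a chain rule is standard in information complexity~\cite{BJKS04,JRS03,ABK21}. Low-degree square roots of high-entropy states appear in the work of Lee, Raghavendra and Steurer~\cite{LRS15}. Keeping a random input purified in the Fourier basis is the idea behind Zhandry's compressed oracles~\cite{Zha19}.

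\subsection{Optimality of the Gadget Size}

Neither condition on $b$ in Corollary~\ref{cor:main} can be relaxed. The threshold $\log\Rdt(f)$ is witnessed by the Forrelation problem~\cite{AA18}.

\begin{theorem}\label{thm:forr}
There are partial functions $f$ with $\Rdt(f)$ arbitrarily large such that, for all $b\ge1$,
\[
\Qcc(f\circ\IP_b)=O\big(2^b(b+\log\Rdt(f))\big).
\]
\end{theorem}

For $b\le(1-\delta)\log\Rdt(f)$ this is polynomially smaller than $\Rdt(f)$. It also shows that the second item of the corollary is tight up to a logarithmic factor.

Both theorems of~\cite{MSS22} hold at $b=2$, so one might expect the first item to hold there too. It does not, even for classical protocols.

\begin{theorem}\label{thm:two}
For every sufficiently large integer $K$ there is a partial function $f$ on $K^4$ bits with
\[
\Qdt(f)=\Omega(K^2/\log K)\qquad\text{and}\qquad\Rcc(f\circ\IP_2)=O(K\log^2K).
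\]
\end{theorem}

On nonzero vectors, $\IP_2$ is an equality test, and many equality tests can be hashed into one bit. Zero vectors spoil the hashing, but they also tell their owner that $z_i=0$. We choose the domain of $f$ so that a player with many zero vectors has only a short list of candidates for $z$.

\begin{remark}
We do not know whether the two values of $\eta$ in Theorem~\ref{thm:main} can be made equal. We also do not settle whether $\Rcc(f\circ\IP_b)=\Omega(\Rdt(f))$ for some constant $b$. Theorem~\ref{thm:two} rules out $b=2$, and Theorem~\ref{thm:forr} rules out any proof that applies to quantum messages as well.
\end{remark}

\subsection{Organization}

Section~\ref{sec:prelims} contains definitions and basic properties of leaky queries. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:IP}, and Theorems~\ref{thm:forr} and~\ref{thm:two} in Section~\ref{sec:small}.

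\section{Preliminaries}\label{sec:prelims}

Logarithms are to base 2, and $\ln$ is the natural logarithm. Hilbert spaces are finite-dimensional. We identify subsets of $[n]$ with strings in $\zone^n$, and write $\chi_S(z)=(-1)^{\sum_{i\in S}z_i}$. The norm of a matrix is its Frobenius norm. For $a\in\F^\ell$, the shift operator $X^a$ maps $\ket\alpha$ to $\ket{\alpha+a}$ for all $\alpha\in\F^\ell$.

\subsection{Decision Trees and Leaky Queries}

A randomized non-adaptive algorithm of cost $T$ samples a set of at most $T$ indices independently of $z$, reads those bits, and answers. A quantum non-adaptive algorithm of cost $T$ prepares an input-independent state, applies $T$ copies of the oracle $\ket{i}\ket{\beta}\mapsto\ket{i}\ket{\beta\oplus z_i}$ in parallel, and measures. The least costs of computing $f$ with error $1/3$ are $\Rdt(f)$ and $\Qdt(f)$.

\begin{definition}[Leaky queries]\label{def:leaky}
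Let $\eta\in[0,1]$. An \emph{$\eta$-coherent algorithm} of cost $T$ starts in an input-independent state
\[
\ket\psi=\sum_{S\subseteq[n],\,|S|\le T}\ket S\ket{\psi_S},
\]
where the first register consists of $n$ query qubits and the second is a workspace. On input $z$, the $i$th query qubit undergoes the two-outcome measurement with operators
\begin{equation}\label{eq:kraus}
K_0=\proj0+(-1)^{z_i}\sqrt\eta\,\proj1,\qquad K_1=\sqrt{1-\eta}\,\proj1 .
\end{equation}
We say that $i$ \emph{leaks} if the outcome is $1$. The algorithm is told the set $L$ of leaked indices and the bits $z_L$. It then measures its state in a way that may depend on $(L,z_L)$, and outputs the result. We let $\Leak_\eta(f)$ be the least cost of such an algorithm that computes $f$ with error $1/3$.
\end{definition}

Coin tosses and measurements made before the query can be absorbed into $\ket\psi$, by recording their outcomes in the workspace.

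\begin{claim}\label{claim:basic}
Let $f$ be a partial Boolean function.
\begin{enumerate}
\item $\Leak_1(f)=\Qdt(f)$ and $\Leak_0(f)=\Rdt(f)$.
\item If $\eta'\le\eta$, then $\Leak_\eta(f)\le\Leak_{\eta'}(f)$.
\item For $\eta>0$, we have $\Leak_\eta(f)=\Omega(\min\{\Rdt(f),1/\eta\})$.
\end{enumerate}
\end{claim}

\begin{proof}
For $\eta=1$ nothing leaks, and the query is $\ket S\mapsto\chi_S(z)\ket S$. This can be performed with $T$ parallel queries by listing the elements of $S$. Conversely, write the answer qubits of $T$ parallel queries in the Hadamard basis. Then the queries multiply each basis state by $\chi_S(z)$, for a set $S$ of size at most $T$ determined by that state. For $\eta=0$, the set $L=S$ is sampled independently of $z$, and only $z_L$ is revealed. This proves the first item.

For the second item, let $\eta>0$ and take an $\eta'$-coherent algorithm. Before the query, apply~\eqref{eq:kraus} with parameter $\eta'/\eta$ and input $0^n$. Let $L'$ be the set that leaks. Each qubit in $L'$ is now in the state $\ket1$, and we replace it by $(\sqrt\eta\ket0+\ket1)/\sqrt{1+\eta}$. This does not increase the cost. Now make the $\eta$-coherent query. An index $i\in L'$ either leaks, or its qubit becomes proportional to $\ket0+(-1)^{z_i}\ket1$. In both cases we learn $z_i$ with certainty, and we reset the qubit to $\ket1$.

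Declare an index leaked if it leaked in either stage. The operator for a qubit that never leaks is $K_0$ with parameter $\eta'$. The operators for the two ways of leaking are multiples of $\proj1$, with squared coefficients summing to $(1-\eta'/\eta)+(1-\eta)\eta'/\eta=1-\eta'$. So the $\eta'$-coherent query has been simulated exactly.

For the third item, let $T=\Leak_\eta(f)$. We may assume that $\eta T\le1/100$. Record $L$ coherently in an extra register, and compare the state after an $\eta$-coherent query with the state after a $0$-coherent query. Their inner product is $\sum_S\|\psi_S\|^2(1-\eta)^{|S|/2}\ge(1-\eta)^{T/2}$. Their trace distance is therefore at most $\sqrt{\eta T}\le1/10$. So the same algorithm, run with $\eta=0$, has error at most $1/3+1/10<1/2$. Repeating it gives $\Rdt(f)=O(T)$.
\end{proof}

\subsection{Communication Complexity and Information}

In an entanglement-assisted one-way protocol of cost $c$, the players share an input-independent state and Alice sends $c$ qubits. We write $B$ for the register consisting of the message and Bob's share. Its state depends only on Alice's input. Bob obtains his output by a measurement on $B$ that depends on his input. Clearly $\Qent\le\Qcc$ and $\Qent\le\Rcc$. The error of a protocol for a Boolean function can be reduced to any positive constant by a constant number of parallel repetitions.

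We write $\I(\cdot:\cdot\mid\cdot)$ for quantum conditional mutual information, measured in bits. It is nonnegative and obeys the chain rule.

\begin{fact}[See \cite{CDNT98}]\label{fact:holevo}
If Alice's input $u$ is drawn from any distribution, then $\I(u:B)\le2c$.
\end{fact}

Indeed, Bob's share is independent of $u$, and each qubit of the message adds at most 2 bits of mutual information.

\begin{claim}\label{claim:hellinger}
Let $t$ be a uniform bit, and let $B$ be in the state $\sigma_t$. Then $\|\sqrt{\sigma_0}-\sqrt{\sigma_1}\|^2\le3\,\I(t:B)$.
\end{claim}

\begin{proof}
Let $D$ denote relative entropy in nats. The Petz R\'enyi divergences are monotone in their order (see~\cite[Chapter 4]{Tom16}). Comparing the orders $1/2$ and $1$ gives
\[
D(\rho\|\sigma)\ge-2\ln\tr(\sqrt\rho\sqrt\sigma)\ge2-2\,\tr(\sqrt\rho\sqrt\sigma)=\|\sqrt\rho-\sqrt\sigma\|^2 .
\]
With $\bar\sigma=(\sigma_0+\sigma_1)/2$, we obtain
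\[
\|\sqrt{\sigma_0}-\sqrt{\sigma_1}\|^2\le2\sum_{t}\|\sqrt{\sigma_t}-\sqrt{\bar\sigma}\|^2\le2\sum_tD(\sigma_t\|\bar\sigma)=4\ln2\cdot\I(t:B).\qedhere
\]
\end{proof}

\section{Composition with Inner Product}\label{sec:IP}

The lower bound in Theorem~\ref{thm:main} comes from the following simulation. It makes no assumption on what the protocol computes, so it applies to relations as well.

\begin{theorem}\label{thm:sim}
Let $1\le\ell\le b-2$, and put $s=b-1-\ell$ and $\eta=1/(2^\ell-1)$. For each $z\in\zone^n$ there is a distribution $\mu_z$ on pairs $(x,y)$ satisfying $\ip{x_i}{y_i}=z_i$ for all $i$, such that the following holds. For every entanglement-assisted one-way protocol of cost $c$ and every $\eps\in(0,1)$, there is an $\eta$-coherent algorithm of cost at most $3c/(s\eps^2)$ whose output on every $z$ is within total variation distance $\eps$ of the output of the protocol on $\mu_z$.
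\end{theorem}

We first define $\mu_z$. Let $m=b-1=\ell+s$. Independently for each $i\in[n]$, choose
\begin{itemize}
\item a uniform vector $u_i\in\F^m$,
\item a uniform ordered basis $g_{i,1},\dots,g_{i,m}$ of $\F^m$, and
\item a uniform nonzero vector $a_i\in\F^\ell$.
\end{itemize}
Let $G$ denote the collection of bases. Put $t_{i,j}=\ip{u_i}{g_{i,j}}$ and $v_i=(t_{i,1},\dots,t_{i,\ell})$. Given $G$, the $t_{i,j}$ are independent uniform bits. The inputs are
\begin{equation}\label{eq:inputs}
x_i=(1,u_i),\qquad y_i=\Big(w_i,\ \sum_{j=1}^{\ell}a_{i,j}\,g_{i,j}\Big),\qquad\text{where } w_i=z_i+\ip{v_i}{a_i}.
\end{equation}
Then $\ip{x_i}{y_i}=w_i+\ip{v_i}{a_i}=z_i$, as required.

Fix a protocol of cost $c$. Let $\rho_u$ be the state of $B$ when Alice's input is given by $u=(u_1,\dots,u_n)$. For $v=(v_1,\dots,v_n)$, define
\[
\sigma_{G,v}=\E[\rho_u\mid G,v],\qquad A_G(v)=\sqrt{\sigma_{G,v}} .
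\]
None of these depends on $z$.

\subsection{The Fourier Spectrum of Bob's State}

For $\alpha=(\alpha_1,\dots,\alpha_n)\in(\F^\ell)^n$, let $\widehat A_G(\alpha)=\E_v[(-1)^{\ip\alpha v}A_G(v)]$, and let $|\alpha|$ be the number of indices $i$ with $\alpha_i\ne0$. By Parseval's identity, $\sum_\alpha\|\widehat A_G(\alpha)\|^2=\E_v\,\tr(\sigma_{G,v})=1$.

\begin{claim}\label{claim:spectrum}
Choose $G$ uniformly, and then choose $\alpha$ with probability $\|\widehat A_G(\alpha)\|^2$. Then $\E|\alpha|\le3c/s$.
\end{claim}

\begin{proof}
Let $v^{(i)}$ denote $v$ with the single bit $t_{i,\ell}$ omitted, and put
\[
\Delta_i=\I(t_{i,\ell}:B\mid G,v^{(i)}).
\]
We first bound $\sum_i\Delta_i$. Fix $j>\ell$. Exchanging $g_{i,\ell}$ with $g_{i,j}$ preserves the distribution of $G$ and leaves $v^{(i)}$ unchanged. Hence $\Delta_i=\I(t_{i,j}:B\mid G,v^{(i)})$. Let $t'$ be any collection of the remaining bits $t_{i',j'}$. It is independent of $t_{i,j}$ given $G$ and $v^{(i)}$, so
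\[
\I(t_{i,j}:B\mid G,v^{(i)},t')=\I(t_{i,j}:B,t'\mid G,v^{(i)})\ge\Delta_i .
\]
Now expand the information that $B$ has about the $ns$ bits outside $v$ by the chain rule. Each index $i$ contributes $s$ terms of the form just bounded. Together with Fact~\ref{fact:holevo}, this gives
\begin{equation}\label{eq:chain}
s\sum_{i=1}^n\Delta_i\le\I\big((t_{i,j})_{i\in[n],\,j>\ell}:B\mid G,v\big)\le\I(u:B\mid G)=\I(u:B)\le2c .
\end{equation}

Next let $e$ be the unit vector in position $(i,\ell)$. Apply Claim~\ref{claim:hellinger} for each value of $(G,v^{(i)})$, and average. By Parseval's identity,
\begin{equation}\label{eq:edge}
4\Pr[\alpha_{i,\ell}=1]=\E_{G,v}\|A_G(v)-A_G(v+e)\|^2\le3\Delta_i .
\end{equation}

Finally, let $M$ be an invertible $\ell\times\ell$ matrix over $\F$. Obtain $G'$ from $G$ by replacing $g_{i,j}$ with $\sum_{h\le\ell}M_{jh}g_{i,h}$ for each $j\le\ell$. Then $G'$ is also uniform. This change replaces $v_i$ by $Mv_i$, so $\widehat A_{G'}(\alpha)$ equals the coefficient of $A_G$ at the point obtained from $\alpha$ by replacing $\alpha_i$ with $M^{\mathsf T}\alpha_i$. The distribution of $\alpha_i$ is therefore invariant under all invertible linear maps. In particular, all nonzero values of $\alpha_i$ are equally likely, and at least half of them have last coordinate 1. By~\eqref{eq:edge},
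\[
\Pr[\alpha_i\ne0]\le2\Pr[\alpha_{i,\ell}=1]\le\tfrac32\Delta_i .
\]
Summing over $i$ and using~\eqref{eq:chain} proves the claim.
\end{proof}

\subsection{From Protocols to Query Algorithms}

Let $r=2^\ell-1$, so that $\eta=1/r$. Let $P$ be a register with basis $\{\ket\alpha:\alpha\in\F^\ell\}$. For a bit $\zeta$, consider the measurement on $P$ with POVM elements
\[
E^\zeta_{a,w}=\frac1{2r}\big(I+(-1)^{w+\zeta}X^a\big),\qquad a\in\F^\ell\setminus\{0\},\quad w\in\zone .
\]
We will see that this measurement, with $\zeta=z_i$, generates Bob's $i$th input. The next claim implements it with a leaky query that is made only when $\alpha\ne0$.

\begin{claim}\label{claim:povm}
Let $Z=I-\proj0$ on $P$. Suppose that $P$ is measured with the operators
\[
K_0=\proj0+(-1)^\zeta\sqrt\eta\,Z,\qquad K_1=\sqrt{1-\eta}\,Z,
\]
and that $\zeta$ is revealed only on outcome $1$. Then a further measurement can be chosen, using only what is revealed, so that its outcome $(a,w)$ has overall POVM element $E^\zeta_{a,w}$.
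\end{claim}

\begin{proof}
On outcome 0, use the POVM elements $\proj{\phi_{a,w}}$, where
\[
\ket{\phi_{a,w}}=\frac{\ket0+(-1)^w\sqrt r\,\ket a}{\sqrt{2r}} .
\]
They do not depend on $\zeta$, and they sum to $\proj0+\sum_{a\ne0}\proj a=I$. Put $\Pi_a=I-\proj0-\proj a$, which commutes with $X^a$. Since $\eta r=1$, we have $K_0^\dagger\ket{\phi_{a,w}}=(\ket0+(-1)^{w+\zeta}\ket a)/\sqrt{2r}$. Therefore
\begin{equation}\label{eq:coherent}
K_0^\dagger\proj{\phi_{a,w}}K_0=(I-\Pi_a)E^\zeta_{a,w}.
\end{equation}
If $r=1$, then $K_1=0$ and $\Pi_a=0$, and we are done.

Let $r>1$. On outcome 1 we know $\zeta$, and the state lies in the range of $Z$. Use the positive semidefinite operators $N_{a,w}=\frac r{r-1}\Pi_aE^\zeta_{a,w}$. They sum to $\frac1{r-1}\sum_{a\ne0}\Pi_a=Z$, so they form a POVM on that range. Since $1-\eta=(r-1)/r$,
\begin{equation}\label{eq:leaked}
K_1^\dagger N_{a,w}K_1=\Pi_aE^\zeta_{a,w}.
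\end{equation}
Adding~\eqref{eq:coherent} and~\eqref{eq:leaked} gives $E^\zeta_{a,w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $B'$ be a copy of $B$. For a matrix $A$, write $\ket A=\sum_{j,h}A_{jh}\ket j_B\ket h_{B'}$. The reduced state of $\ket A$ on $B$ is $AA^\dagger$. On registers $P_1,\dots,P_n,B,B'$, define the unit vector
\[
\ket{\Psi_G}=\sum_\alpha\ket{\alpha}\ket{\widehat A_G(\alpha)}=2^{-\ell n/2}\sum_v\ket{\tilde v}\ket{A_G(v)},
\qquad\text{where }\ket{\tilde v}=2^{-\ell n/2}\sum_\alpha(-1)^{\ip\alpha v}\ket\alpha .
\]
The vectors $\ket{\tilde v}$ are orthonormal. The shift $X^{a}$ on $P_i$ multiplies $\ket{\tilde v}$ by $(-1)^{\ip{v_i}{a}}$. Hence $E^{z_i}_{a,w}$ on $P_i$ multiplies $\ket{\tilde v}$ by $1/r$ if $w=z_i+\ip{v_i}{a}$, and by 0 otherwise.

Measure every $P_i$ with the POVM $E^{z_i}$. For the outcomes $(a_i,w_i)_{i\in[n]}$, the unnormalized state left on $B$ is
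\[
r^{-n}\,\E_v\Big[\mathbf 1\big[w_i=z_i+\ip{v_i}{a_i}\text{ for all }i\big]\,\sigma_{G,v}\Big].
\]
This is exactly the joint state of $(a_i,w_i)_{i\in[n]}$ and $B$ in the protocol on $\mu_z$, conditioned on $G$. We can then compute $y$ from~\eqref{eq:inputs} and perform Bob's measurement. For uniform $G$, the output has the same distribution as in the protocol.

This procedure is an $\eta$-coherent algorithm. It prepares the uniform superposition of $\ket G\ket{\Psi_G}$ over all $G$, and sets the $i$th query qubit to 1 exactly when $\alpha_i\ne0$. After the query it uncomputes the query qubits. The effect of~\eqref{eq:kraus} on $P_i$ is then the measurement in Claim~\ref{claim:povm}, with $\zeta=z_i$. That claim supplies the outcomes $(a_i,w_i)$, and $G$ is obtained by measuring its register.

It remains to bound the cost. Let $T=\lfloor3c/(s\eps^2)\rfloor$. By Claim~\ref{claim:spectrum} and Markov's inequality, the part of the initial state with $|\alpha|>T$ has squared norm at most $\eps^2$. Remove this part and normalize. The resulting algorithm has cost $T$, and its initial state has moved by at most $\eps$ in trace distance. So on every $z$ its output distribution moves by at most $\eps$.
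\end{proof}

\subsection{From Query Algorithms to Protocols}

\begin{claim}\label{claim:upper}
Let $\eta=1/(2^{b+1}-1)$. Then $\Qcc(f\circ\IP_b)=O((b+\log n)\Leak_\eta(f))$.
\end{claim}

\begin{proof}
Take an $\eta$-coherent algorithm of cost $T$ with initial state $\ket\psi$. We may restrict its initial workspace to the span of the vectors $\ket{\psi_S}$, which has dimension at most $(n+1)^T$. Let $x_i'=(x_i,1)$ and $y_i'=(y_i,1)$ in $\F^{b+1}$. Then $y'_i\ne0$ and $\ip{x_i'}{y_i'}=z_i+1$.

Alice prepares $\ket\psi$ and applies to the $i$th query qubit the isometry
\[
\ket0\mapsto\ket0,\qquad\ket1\mapsto\sqrt\eta\sum_{\alpha\in\F^{b+1}\setminus\{0\}}(-1)^{\ip{x'_i}\alpha}\ket\alpha .
\]
At most $T$ of the resulting registers are nonzero. So the whole state lies in a fixed subspace of dimension at most $(n2^{b+1})^T(n+1)^T$, and Alice can send it with $O(T(b+\log n))$ qubits.

For each $i$, Bob measures whether the $i$th register lies in the span of $\ket0$ and $\ket{y'_i}$. If it does, he maps $\ket0\mapsto\ket0$ and $\ket{y_i'}\mapsto-\ket1$. The overall effect on the query qubit is the operator $K_0$ of~\eqref{eq:kraus}.

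If it does not, the overall effect is to annihilate $\ket0$ and to map $\ket1$ to
\[
\sqrt\eta\sum_{\alpha\notin\{0,y_i'\}}(-1)^{\ip{x'_i}\alpha}\ket\alpha .
\]
This vector has norm $\sqrt{1-\eta}$, and it is an eigenvector of $X^{y_i'}$ with eigenvalue $(-1)^{z_i+1}$. The register is now unentangled. Bob measures $X^{y_i'}$, learns $z_i$, and replaces the register by $\ket1$. The overall effect is $K_1$.

Bob has thus simulated the leaky query exactly, and he finishes by performing the algorithm's measurement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reduce the error of an optimal protocol to $1/6$, so that its cost is $c=O(\Qent(f\circ\IP_b))$. Apply Theorem~\ref{thm:sim} with $\ell=k+1$ and $\eps=1/6$. Here $s=b-k-2\ge(b-k)/3$ and $\eta=1/(2^{k+1}-1)\le2^{-k}$. The resulting algorithm computes $f$ with error $1/3$. By the second item of Claim~\ref{claim:basic},
\[
\Leak_{2^{-k}}(f)\le\Leak_\eta(f)\le\frac{108c}{s}\le\frac{324c}{b-k}.
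\]
The upper bound follows from Claim~\ref{claim:upper} and the same monotonicity, since $1/(2^{b+1}-1)\ge2^{-b-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} with $k=0$ gives the first item. By the third item of Claim~\ref{claim:basic}, it also gives
\[
\Qent(f\circ\IP_b)=\Omega\big((b-k)\min\{\Rdt(f),2^k\}\big)\qquad\text{for all }0\le k\le b-3 .
\]
The choice $k=b-3$ proves the second item. For the third, choose $k=\min\{b-3,\lfloor b/(1+\delta)\rfloor\}$. Then $2^k\ge\Rdt(f)/8$ and $b-k\ge\delta b/(1+\delta)$, which proves the lower bound. The matching upper bound is $\Qent(f\circ\IP_b)\le\Rcc(f\circ\IP_b)\le b\cdot\Rdt(f)$.
\end{proof}

\begin{remark}\label{rem:compare}
The first item of Corollary~\ref{cor:main} can be exponentially stronger than the bounds of~\cite{She11,ABK21}. Let $f$ take an address $j\in[N]$ written in binary, a table $t\in\zone^N$, and a string promised to be the encoding of $t$ in a fixed code of constant rate and constant relative distance. It outputs $t_j$.

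An adaptive tree of depth $O(\log N)$ computes $f$, so its approximate degree is $O(\log N)$. Weight $1$ on each address bit and $\Theta(1/N)$ on each code bit puts total weight at least 1 on the difference of any two distinct inputs, so $\CAdv(f)=O(\log N)$.

On the other hand, the states produced by $T$ non-adaptive quantum queries lie in a space of dimension $N^{O(T)}$, and changing $j$ acts on them by a unitary independent of $t$. They therefore form a random access code for $t$. Nayak's bound~\cite{Nay99} says that such a code needs $\Omega(N)$ qubits, so $\Qdt(f)=\Omega(N/\log N)$.
\end{remark}

\section{Limits of Lifting with Small Gadgets}\label{sec:small}

\subsection{Gadgets Below the Logarithmic Threshold}

Let $N$ be a power of 2 and let $n=2N$. Split $z\in\zone^n$ into halves $z^0$ and $z^1$, and let $\ket{\theta_j}=N^{-1/2}\sum_{i}(-1)^{z^j_i}\ket i$. Let $H$ be the $N$-dimensional Hadamard transform, and put $\Phi(z)=\langle\theta_0|H|\theta_1\rangle$. The Forrelation problem asks whether $\Phi(z)\ge3/5$ or $|\Phi(z)|\le1/100$, under the promise that one of these holds. Aaronson and Ambainis~\cite[Theorem 1]{AA18} proved that it needs $\Omega(\sqrt N/\log N)$ randomized queries, even adaptively. The protocol below applies their one-query algorithm to phase states sent by Alice; see~\cite{GRT22} for a related protocol with the XOR gadget.

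\begin{proof}[Proof of Theorem~\ref{thm:forr}]
Let $f$ be Forrelation, so that $\log n=O(\log\Rdt(f))$. Alice sends $O(2^b)$ copies of
\[
\frac1{\sqrt{n2^b}}\sum_{i\in[n]}\sum_{\alpha\in\F^b}(-1)^{\ip{x_i}\alpha}\ket i\ket\alpha .
\]
On each copy, Bob adds $y_i$ to the second register, controlled on $i$, and measures that register. With probability $2^{-b}$ he sees 0, and is left with
\[
\frac1{\sqrt n}\sum_i(-1)^{z_i}\ket i=\frac{\ket0\ket{\theta_0}+\ket1\ket{\theta_1}}{\sqrt2}.
\]
On this state, the $\pm1$-valued observable $(|0\rangle\langle1|+|1\rangle\langle0|)\otimes H$ has expectation $\Phi(z)$. A constant number of successful copies therefore determines $f(z)$ with bounded error. The total cost is $O(2^b(b+\log n))$.
\end{proof}

\subsection{Inner Product on Four Bits}

Let $K$ be a sufficiently large integer, and set
\[
n=K^4,\qquad N=2^K,\qquad t=\lceil2K\ln K\rceil,\qquad d=\Big\lfloor\frac K{20\log K}\Big\rfloor,\qquad\gamma=10^{-3}.
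\]
The domain of our function is a random sparse code, of the kind used in non-adaptive group testing~\cite{DR83}.

\begin{claim}\label{claim:code}
There is a family $\C$ of $N$ subsets of $[n]$ with the following properties.
\begin{enumerate}
\item All distinct $z,z'\in\C$ satisfy $|z|\le2K^3$ and $|z\setminus z'|\ge K^3/2$.
\item If $W\subseteq[n]$ and $|W|\ge\gamma K^3$, then fewer than $t$ members of $\C$ are disjoint from $W$.
\item If $U\subseteq[n]$ and $|U|\le2d+2$, then at most a $2K^{-|U|}$ fraction of the members of $\C$ contain $U$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $N$ sets independently, putting each point in each set with probability $1/K$. We use Chernoff bounds and a union bound for each property.

The first property consists of $O(4^K)$ conditions, each failing with probability $e^{-\Omega(K^3)}$. It also ensures that the sets are distinct.

For the second property, fix $t$ of the sets. The number of points lying in none of them is binomial with mean $n(1-1/K)^t\le K^2$. It reaches $\gamma K^3$ with probability $e^{-\Omega(K^3)}$. There are at most $N^t=2^{O(K^2\log K)}$ choices of $t$ sets.

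For the third property, the number of sets containing $U$ is binomial with mean $NK^{-|U|}\ge2^{K/2}$. It exceeds twice its mean with probability at most $\exp(-2^{K/2}/3)$. There are $2^{O(K)}$ choices of $U$.
\end{proof}

\begin{claim}\label{claim:easy}
Every $f:\C\to\zone$ satisfies $\Rcc(f\circ\IP_2)=O(K\log^2K)$.
\end{claim}

\begin{proof}
Let $W_A=\{i:x_i=0\}$ and $W_B=\{i:y_i=0\}$. Both sets are disjoint from $z$. Call one of them \emph{large} if it has at least $\gamma K^3$ elements. By the second property of $\C$, a player whose set is large knows a list of fewer than $t$ members of $\C$ that contains $z$.

Alice first tells Bob whether $W_A$ is large. The players also sample a public sequence $J$ of $\lceil2K\ln(100t)\rceil$ independent uniform positions. Alice sends $x_J$, so Bob learns $z_J$. By the first property of $\C$, each position distinguishes $z$ from a given $z'\ne z$ with probability at least $1/(2K)$. So for any fixed list of fewer than $t$ members, with probability at least $0.99$ no member other than $z$ agrees with $z$ on $J$.

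Suppose that $W_A$ is large. For each $z'$ in her list with $f(z')=1$, Alice sends a public random hash of $z'_J$ of length $\lceil\log(100t)\rceil$. Bob outputs 1 exactly when the hash of $z_J$ is among these. He errs with probability at most $0.02$.

Suppose that $W_A$ is not large. The players sample $q=O(K)$ independent public \emph{tests}. A test consists of a set $R\subseteq[n]$, containing each position independently with probability $K^{-3}$, and a uniformly random function $h:(\F^2)^R\to\zone$. Alice sends $h(x_R)$ for each test. If $W_B$ is large, Bob ignores these bits and uses $z_J$ to find $z$ in his list.

It remains to treat the case where neither set is large. Let $\bar y_i$ be $y_i$ with its two bits exchanged. If $z_i=1$, then $x_i\ne\bar y_i$. If $z_i=0$ and $i\notin W_A\cup W_B$, then $x_i=\bar y_i$. Say that a test \emph{refutes} $z'\in\C$ if $R\cap z'=\emptyset$ and $h(x_R)\ne h(\bar y_R)$. Bob can check this condition.

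A test can refute the true $z$ only if $R$ meets $W_A\cup W_B$. This has probability at most $2\gamma=0.002$. Now let $z'\ne z$. The set $R$ misses $z'$ with probability at least $(1-K^{-3})^{2K^3}\ge e^{-3}$. Independently, it meets $z\setminus z'$ with probability at least $1-e^{-1/2}$. When both events occur we have $x_R\ne\bar y_R$, and the test refutes $z'$ with probability $1/2$. So each test refutes $z'$ with probability at least $e^{-3}(1-e^{-1/2})/2>0.009$.

Bob selects the member of $\C$ refuted by the fewest tests. If $q$ is a large enough multiple of $K$, a Chernoff bound and a union bound over the $2^K$ members show that he selects $z$ with probability at least $0.99$.

In every case Alice sends $O(K\log K+t\log t+q)=O(K\log^2K)$ bits.
\end{proof}

\begin{claim}\label{claim:hard}
There is a function $f:\C\to\zone$ with $\Qdt(f)=\Omega(K^2/\log K)$.
\end{claim}

\begin{proof}
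Put $D=d+1$. We show that a function with $\Qdt(f)\le T:=\lfloor KD/100\rfloor$ is close to a polynomial threshold function of degree $2d$, and then count such functions.

By Claim~\ref{claim:basic}, an algorithm of cost $T$ accepts $z$ with probability $\|\Pi\ket{\psi(z)}\|^2$. Here $0\preceq\Pi\preceq I$ is fixed, and $\ket{\psi(z)}=\sum_{|S|\le T}\chi_S(z)\ket S\ket{\psi_S}$. Define
\[
p_S(z)=\sum_{j=0}^d(-2)^j\binom{|S\cap z|}j .
\]
This is a polynomial of degree at most $d$ in the bits of $z$. Taylor's theorem for $(1+\xi)^{|S\cap z|}$ at $\xi=-2$ gives
\[
|\chi_S(z)-p_S(z)|\le2^D\binom{|S\cap z|}D .
\]
The square of this binomial coefficient counts ordered pairs of $D$-element subsets of $S\cap z$. A set of size $u$ is the union of at most $3^u$ such pairs. So for uniform $z\in\C$, the third property of $\C$ gives
\[
\E_z\binom{|S\cap z|}D^2\le\sum_{u=D}^{2D}\binom Tu3^u\cdot2K^{-u}\le2\sum_{u\ge D}\Big(\frac{3eT}{Ku}\Big)^u\le2\sum_{u\ge D}12^{-u}\le3\cdot12^{-D}.
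\]
Let $\ket{\psi'(z)}=\sum_Sp_S(z)\ket S\ket{\psi_S}$. The vectors $\ket S\ket{\psi_S}$ are orthogonal, so
\[
\E_z\|\ket{\psi(z)}-\ket{\psi'(z)}\|^2\le4^D\cdot3\cdot12^{-D}=3^{-d}.
\]
For large $K$, it follows that $\|\ket{\psi(z)}-\ket{\psi'(z)}\|\le1/20$ for all but $N/100$ members of $\C$. On those members, the real polynomial $p(z)=\|\Pi\ket{\psi'(z)}\|^2$ differs from the acceptance probability by less than $1/6$. Hence $f(z)=\mathbf 1[p(z)>1/2]$ there. The degree of $p$ is at most $2d$.

Multilinear polynomials of degree at most $2d$ form a space of dimension at most $(n+1)^{2d}\le2^{K/2}$. The corresponding threshold functions thus have VC-dimension at most $2^{K/2}$. By the Sauer--Shelah lemma, they induce at most $(N+1)^{2^{K/2}}=2^{o(N)}$ functions on $\C$. Each of these is within Hamming distance $N/100$ of at most $2^{N/10}$ functions. So some $f:\C\to\zone$ is close to none of them, and it satisfies $\Qdt(f)>T=\Omega(K^2/\log K)$.
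\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Claim~\ref{claim:easy} to the function from Claim~\ref{claim:hard}.
\end{proof}

\end{document}
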